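\documentclass[11pt]{amsart}

\usepackage{a4wide}
\usepackage{amssymb}
\usepackage{enumerate}
\usepackage[colorlinks=true, urlcolor=blue, linkcolor=blue, citecolor=black]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\dV}{\,\mathrm{d}V}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\pv}{\mathrm{p.v.}}
\DeclareMathOperator{\inj}{inj}
\DeclareMathOperator{\Sect}{Sect}
\DeclareMathOperator*{\osc}{osc}

\title[A short proof of the nonlocal Harnack inequality on manifolds]{A short proof of the Harnack inequality for nonlocal operators on manifolds with nonnegative curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short and self-contained proof of the Harnack inequality and the H\"older estimate of Kim, Kim, and Lee for nonlocal Pucci operators on Riemannian manifolds with nonnegative sectional curvature. The constants remain bounded as the order tends to two. We touch the logarithm of a supersolution with squared distance functions, and one evaluation of the equation at each contact point takes the place of both the envelope and the barrier function. The two volume hypotheses of the original theorems are not needed.
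\end{abstract}

\maketitle

\section{Introduction}

The subject of this paper is the Krylov--Safonov theory \cite{KS80} for nonlocal equations of non-divergence form on Riemannian manifolds. For second order equations, Cabr\'e \cite{Cab97} carried this theory over to manifolds with nonnegative sectional curvature. For nonlocal equations in $\mathbb{R}^n$, Caffarelli and Silvestre \cite{CS09} proved estimates that are robust, which means that the constants stay bounded as the order tends to two. Kim, Kim, and Lee \cite{KKL21} joined these two lines of work, and later treated hyperbolic spaces \cite{KKL21b}.

Short proofs are available in $\mathbb{R}^n$ if robustness is given up; see \cite{Sil06, FR24} and the discussion in \cite{KSS26}. A robust estimate contains the second order theorem as a limit, and its proof usually has the same three parts as that theorem: an estimate of Aleksandrov--Bakelman--Pucci (ABP) type, a barrier function, and a covering argument. In \cite{KKL21}, the first part requires an envelope of paraboloids, flatness and gradient estimates for this envelope, and a stopping time argument on Christ's dyadic cubes. The barrier is constructed separately for orders near two and away from two. Our aim is to replace these two parts by one elementary lemma, whose proof is the same for all orders.

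\subsection{Nonlocal operators on Riemannian manifolds}

Throughout, $(M,g)$ is a smooth, complete, connected Riemannian manifold of dimension $n$ with $\Sect \geq 0$. We write $d_x(z) = d(x,z)$ for the distance, $B_r(x)$ for open balls, $\inj(x)$ for the injectivity radius, and $|E| = \int_E \dV$ for the volume of a set. We fix $0 < \lambda \leq \Lambda$ and $0 < \sigma_0 \leq \sigma < 2$, and put
\begin{equation*}
k_x(z) = \frac{2-\sigma}{|B_{d_x(z)}(x)| \, d_x(z)^\sigma}.
\end{equation*}
As in \cite{KKL21}, the class $\cL_0$ consists of the operators
\begin{equation*}
Lu(x) = \pv \int_M (u(z) - u(x)) \, \nu_x(z) \dV(z)
\end{equation*}
whose kernels satisfy
\begin{equation} \label{eq:kernel}
\lambda k_x \leq \nu_x \leq \Lambda k_x \quad\text{and}\quad \nu_x(\exp_x \xi) = \nu_x(\exp_x(-\xi)) \quad\text{for } |\xi| < \inj(x).
\end{equation}
The principal value is the limit of the integrals over $M \setminus B_\delta(x)$ as $\delta \to 0$. The extremal operators are
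\begin{equation*}
\cM^+ u(x) = \sup_{L \in \cL_0} Lu(x) \quad\text{and}\quad \cM^- u(x) = \inf_{L \in \cL_0} Lu(x).
\end{equation*}
A constant is called \emph{universal} if it depends only on $n$, $\lambda$, $\Lambda$, and $\sigma_0$. The letters $c$ and $C$ denote positive universal constants that may change from line to line.

\subsection{Main results}

Let $z_0 \in M$, let $K$ be the supremum of the sectional curvatures in $B_{\inj(z_0)}(z_0)$, and let $R > 0$ satisfy
\begin{equation} \label{eq:R}
2R < \min \big\{ \inj(z_0), \, \pi/\sqrt{K} \big\}.
\end{equation}
For a constant $C_0 \geq 0$, we consider the pair of inequalities
\begin{equation} \label{eq:main}
\cM^- u \leq C_0 \quad\text{and}\quad \cM^+ u \geq -C_0.
\end{equation}

\begin{theorem}[Harnack inequality] \label{thm:Harnack}
Assume \eqref{eq:R}. If $u \in C^2(B_{2R}(z_0)) \cap L^\infty(M)$ is nonnegative on $M$ and satisfies \eqref{eq:main} in $B_{2R}(z_0)$, then
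\begin{equation*}
\sup_{B_R(z_0)} u \leq C \Big( \inf_{B_R(z_0)} u + C_0 R^\sigma \Big),
\end{equation*}
where $C$ is universal.
\end{theorem}

\begin{theorem}[H\"older estimates] \label{thm:Holder}
Assume \eqref{eq:R}. If $u \in C^2(B_{2R}(z_0)) \cap L^\infty(M)$ satisfies \eqref{eq:main} in $B_{2R}(z_0)$, then
\begin{equation*}
\|u\|_{L^\infty(B_R(z_0))} + R^\alpha [u]_{C^\alpha(\overline{B}_R(z_0))} \leq C \big( \|u\|_{L^\infty(M)} + C_0 R^\sigma \big),
\end{equation*}
where $\alpha \in (0,1)$ and $C$ are universal.
\end{theorem}

These are Theorems 1.1 and 1.2 of \cite{KKL21}. There it is also assumed that $M$ has a reverse volume doubling property and that balls with different centers have comparable volumes, and the constants depend on both assumptions. We use neither.

The proof rests on minimizing $\log(1+u) + a\, d_y^2$ over $M$, for a large constant $a$ and a variable vertex $y$. The inequality $e^\tau \geq 1 + \tau + \frac12 \tau_+^2$ extracts two nonnegative terms from the equation at a minimum point. The quadratic term forces this point to lie near $y$, which is normally the task of the barrier. The linear term shows that $\log(1+u)$ is close on average to the touching paraboloid in some ball. Two such balls can be near each other only if their vertices are, so Vitali's lemma gives an estimate in measure. The same evaluation of the equation also bounds the tail of $u$.

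Several of the ingredients are known. Touching by squared distance functions is due to Cabr\'e \cite{Cab97}, and was developed by Savin \cite{Sav07} and Imbert and Silvestre \cite{IS16}. The selection of a good radius at each contact point comes from \cite{CS09}. The work closest to our measure estimate is that of Schwab and Silvestre \cite{SS16}, who replace the convex envelope in $\mathbb{R}^n$ by the contact map of an inf-convolution, but still need a barrier. The use of $\log u$ goes back to Moser \cite{Mos61} and, for non-divergence equations, to Trudinger \cite{Tru80}; the gain from the quadratic term is the mechanism of Hopf's exponential barrier. For second order equations, Mooney \cite{Moo19} avoids localization and covering by convex analysis, and \cite{LMM26} presents a duality proof of Aleksandrov estimates. Our contribution is the argument of Section \ref{sec:measure}, which obtains the localization, the measure estimate, and the tail bound together. The later sections are compact versions of standard arguments from \cite{KS80, CS09, IS16}, given with full proofs.

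\subsection{Outline}

Section \ref{sec:prelim} reduces the geometry to balls that are nearly Euclidean. Section \ref{sec:measure} contains the key lemma, and Section \ref{sec:Leps} derives the $L^\varepsilon$-estimate from it. Theorems \ref{thm:Harnack} and \ref{thm:Holder} are proved in Sections \ref{sec:Harnack} and \ref{sec:Holder}.

\section{Preliminaries} \label{sec:prelim}

We use the following four textbook results; see \cite{Pet16} for the first three and \cite[Theorem 1.2]{Hei01} for the last.
\begin{itemize}
\item (Bishop--Gromov) The ratio $|B_t(x)|/t^n$ is nonincreasing in $t$, and it is at most the volume $\omega_n$ of the Euclidean unit ball.
\item (Rauch) If $\Sect \leq K$ along the geodesic $\exp_x(t\xi)$, $0 \leq t \leq 1$, and $\tau = \sqrt{K}|\xi| < \pi$, then the singular values of $D\exp_x(\xi)$ lie in $[\frac{\sin \tau}{\tau}, 1]$.
\item (Hessian comparison) If $d(y,z) < \min\{\inj(y), \pi/(2\sqrt{K})\}$ and $\Sect \leq K$ along the minimizing geodesic from $y$ to $z$, then $d_y^2$ is smooth near $z$ and $0 \leq D^2 d_y^2(z) \leq 2g$.
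\item (Vitali) A family of balls with bounded radii has a countable disjoint subfamily whose fivefold enlargements cover the union of the family.
\end{itemize}

We call $B_r(p)$ \emph{admissible} if $\inj \geq 10r$ and $\Sect \leq (10r)^{-2}$ at every point of $B_{10r}(p)$. In this case, whenever $d(x,p) + s \leq r$, the ball $B_s(x)$ is admissible too and $B_{5s}(x) \subset B_{5r}(p)$. Replacing $g$ by $r^{-2}g$ turns an admissible ball of radius $r$ into one of radius $1$, and multiplies $k_x \dV$ and $\cM^\pm$ by $r^\sigma$. We may therefore take $r = 1$ when we prove a scale invariant statement.

The first lemma is a classical lifting argument; compare \cite{Joh68}.

\begin{lemma} \label{lem:admissible}
Assume \eqref{eq:R} and let $r = R/2560$. Then $B_r(p)$ is admissible for every $p \in \overline{B}_R(z_0)$.
\end{lemma}

\begin{proof}
Scale so that $R = 1$. Then $\Sect \leq K < \pi^2/4$ in $B_2(z_0)$, and it suffices to show that $\inj(x) \geq 1/256$ for $x \in B_{3/2}(z_0)$. Since $\sin \tau / \tau \geq 1/8$ for $\tau \leq 7\pi/8$, Rauch's theorem shows that the differential of $\Phi = \exp_{z_0}^{-1} \circ \exp_x$ has singular values in $[1/8, 8]$ on $\{|\xi| < 1/4\}$. Lifting the segments that start at $\Phi(0)$ gives a continuous right inverse $\Psi$ of $\Phi$ on $\{|\zeta - \Phi(0)| < 1/32\}$, with $\Psi(\Phi(0)) = 0$. On $\{|\xi| < 1/256\}$, the map $\Psi \circ \Phi$ and the identity are lifts of $\Phi$ through the local diffeomorphism $\Phi$. They agree at $0$, so they coincide. Hence $\exp_x$ is injective and nonsingular on this ball.
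\end{proof}

Suppose that $B_1(p)$ is admissible. Two points of $B_5(p)$ are joined by a minimizing geodesic of length less than $10$, which lies in $B_{10}(p)$. Thus
\begin{equation} \label{eq:Hessian}
\nabla d_y^2(x) = -2\exp_x^{-1} y \quad\text{and}\quad 0 \leq D^2 d_y^2(x) \leq 2g \quad\text{for } x, y \in B_5(p).
\end{equation}
For $x \in B_5(p)$, Rauch's theorem shows that the Jacobian $J_x$ of $\exp_x$ satisfies
\begin{equation} \label{eq:Jacobian}
c \leq J_x(\xi) \leq 1 \quad\text{and}\quad 1 - J_x(\xi) \leq C|\xi|^2 \quad\text{for } |\xi| \leq 1,
\end{equation}
so that $|B_s(x)| \geq cs^n$ for $s \leq 1$. It also shows that $\exp_x$ is $1$-Lipschitz on the unit ball, that is,
\begin{equation} \label{eq:Lipschitz}
d(y,y') \leq |\exp_x^{-1} y - \exp_x^{-1} y'| \quad\text{for } y, y' \in B_1(x).
\end{equation}

\begin{lemma} \label{lem:kernel}
For every $x \in M$ and every Borel function $f \geq 0$ on $(0,\infty)$,
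\begin{equation} \label{eq:radial}
\int_M f(d_x) \, k_x \dV \leq n(2-\sigma) \int_0^\infty f(t) \, t^{-1-\sigma} \dd t.
\end{equation}
If $B_1(p)$ is admissible, $x \in B_4(p)$, $h \in C^2(\overline{B}_1(x))$, and $\nu_x$ satisfies \eqref{eq:kernel}, then
\begin{equation} \label{eq:smooth}
\bigg| \pv \int_{B_1(x)} (h - h(x)) \, \nu_x \dV \bigg| \leq C \Big( |\nabla h(x)| + \sup_{B_1(x)} |D^2 h| \Big).
\end{equation}
\end{lemma}

\begin{proof}
By polar coordinates, $v(t) = |B_t(x)|$ is locally absolutely continuous, and the left side of \eqref{eq:radial} equals $(2-\sigma) \int_0^\infty f(t) t^{-\sigma} v'(t)/v(t) \dd t$. The Bishop--Gromov theorem gives $v'/v \leq n/t$, which proves \eqref{eq:radial}.

Next, use normal coordinates $\xi$ at $x$ and let $\ell = \langle \nabla h(x), \xi \rangle$. Then $|h - h(x) - \ell| \leq d_x^2 \sup |D^2 h|$. Since $\dV = J_x \dd\xi$ and $\nu_x$ is even, $\ell \nu_x / J_x$ has integral zero over every annulus $B_1(x) \setminus B_\delta(x)$. We may thus replace $\ell$ by $\ell(1 - 1/J_x)$, whose modulus is at most $C|\nabla h(x)| d_x^2$ by \eqref{eq:Jacobian}. Finally, $\int_{B_1(x)} d_x^2 \, k_x \dV \leq n$ by \eqref{eq:radial}.
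\end{proof}

Every point is the center of an admissible ball. Lemma \ref{lem:kernel} and scaling therefore show that $Lu(x)$ and $\cM^\pm u(x)$ are finite whenever $u$ is bounded and $C^2$ near $x$.

\section{A measure estimate} \label{sec:measure}

This section is devoted to the key lemma. Note that $u$ is assumed to be small at one point of a large ball, while the conclusion concerns a smaller ball.

\begin{lemma} \label{lem:key}
There is a universal constant $N > 1$ with the following property. Let $B_r(p)$ be admissible, let $t > 0$, and let $u \in C^2(B_{5r}(p)) \cap L^\infty(M)$ be nonnegative on $M$. If $r^\sigma \cM^- u \leq t$ in $B_{5r}(p)$ and $u \leq t$ at some point of $\overline{B}_{3r}(p)$, then
\begin{enumerate}[(i)]
\item $|\{u \leq Nt\} \cap B_r(p)| \geq cr^n$, and
\item $r^\sigma \int_M (u - Nt)_+ \, k_{x_*} \dV \leq Ct$ for some $x_* \in B_r(p)$.
\end{enumerate}
\end{lemma}

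We normalize $r = t = 1$ and keep these hypotheses for the rest of the section. The proof follows three short lemmas. The first one detects the size of a gradient on a set of definite measure.

\begin{lemma} \label{lem:cap}
Let $x \in B_4(p)$ and $0 < s \leq 1$. If $D^2 h \geq -2g$ in $B_s(x)$, then
\begin{equation*}
h - h(x) \geq s \big( \tfrac12 |\nabla h(x)| - s \big)
\end{equation*}
on a subset of $B_s(x)$ of measure at least $cs^n$.
\end{lemma}

\begin{proof}
Write $\nabla h(x) = |\nabla h(x)| e$ with $|e| = 1$. Taylor's formula along geodesics gives the inequality at $\exp_x \xi$ whenever $|\xi| < s$ and $\langle \xi, e \rangle > s/2$. The measure bound follows from \eqref{eq:Jacobian}.
\end{proof}

Let $U = 1 + u$, and let $a \geq 1$ be a constant to be chosen. For $y \in B_{1/4}(p)$, define
\begin{equation*}
\phi_y = \log U + a \, d_y^2.
\end{equation*}
At a point of $\overline{B}_3(p)$ where $u \leq 1$, we have $\phi_y \leq \log 2 + (13/4)^2 a < 12a$. Outside the compact set $\overline{B}_{7/2}(y) \subset B_4(p)$, we have $\phi_y > 12a$. Hence $\phi_y$ attains its minimum over $M$ at a point $x_y \in B_4(p)$, and $\phi_y(x_y) < 12a$. We choose one such point for each $y$ and set
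\begin{equation*}
q_y = d_y^2(x_y) - d_y^2 \quad\text{and}\quad G_y = \frac{U}{U(x_y)} - (1 + a q_y) \mathbf{1}_{B_1(x_y)}.
\end{equation*}
The function $W_y = \phi_y - \phi_y(x_y)$ is nonnegative, and $U/U(x_y) = e^{W_y + aq_y}$. Since $e^\tau \geq 1 + \tau + \frac12 \tau_+^2$ for all real $\tau$, it follows that
\begin{equation} \label{eq:G}
G_y \geq W_y + \tfrac12 a^2 (q_y)_+^2 \quad\text{in } B_1(x_y).
\end{equation}
In particular, $G_y \geq 0$ on all of $M$. Since $U(x_y) < e^{12a}$ and $q_y < 12$, we also have
\begin{equation} \label{eq:U}
U \leq e^{12a} (G_y + 1 + 12a) \quad\text{in } M.
\end{equation}

The next lemma is the only place in this section where the equation is used.

\begin{lemma} \label{lem:contact}
For a suitable universal $a$, the following holds for every $y \in B_{1/4}(p)$. We have $d(x_y, y) < 1/2$, and there is $s_y \in (0, 1/4)$ such that
\begin{equation} \label{eq:contact}
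\int_M G_y \, k_{x_y} \dV \leq C \quad\text{and}\quad \int_{B_{s_y}(x_y)} G_y \dV \leq C s_y^{n+2}.
\end{equation}
\end{lemma}

\begin{proof}
We drop the subscript $y$ from $x_y$, $q_y$, and $G_y$. In this proof the constants are independent of $a$. By \eqref{eq:Hessian}, we have $|\nabla q(x)| = 2d(x,y) \leq 7$ and $-2g \leq D^2 q \leq 0$ in $B_1(x)$. Hence Lemma \ref{lem:kernel} gives, for every $L \in \cL_0$,
\begin{equation*}
\frac{LU(x)}{U(x)} = \int_M G \, \nu_x \dV + a \, \pv \int_{B_1(x)} q \, \nu_x \dV - \int_{M \setminus B_1(x)} \nu_x \dV \geq \lambda \int_M G \, k_x \dV - Ca.
\end{equation*}
The infimum of the left side over $L$ is at most $1$. Therefore $\int_M G \, k_x \dV \leq Ca$.

By the Bishop--Gromov theorem,
\begin{equation*}
k_x(z) \geq \frac{2-\sigma}{\omega_n d_x(z)^{n+\sigma}} \geq \frac{2-\sigma}{\omega_n} \int_{d_x(z)}^\infty s^{-n-\sigma-1} \dd s,
\end{equation*}
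so Fubini's theorem yields
\begin{equation*}
\int_0^{1/4} \bigg( \frac{1}{s^{n+2}} \int_{B_s(x)} G \dV \bigg) (2-\sigma) s^{1-\sigma} \dd s \leq Ca.
\end{equation*}
The measure $(2-\sigma) s^{1-\sigma} \dd s$ gives the interval $(0,1/4)$ the mass $4^{\sigma-2} \geq 1/16$. Thus $\int_{B_s(x)} G \dV \leq Cas^{n+2}$ for some $s = s_y \in (0,1/4)$.

Finally, Lemma \ref{lem:cap} shows that $q \geq s(d(x,y) - s)$ on a subset of $B_s(x)$ of measure at least $cs^n$. Integrating \eqref{eq:G} over this subset, we obtain
\begin{equation*}
c a^2 s^{n+2} (d(x,y) - s)_+^2 \leq Cas^{n+2}, \quad\text{and so}\quad d(x,y) \leq s + Ca^{-1/2}.
\end{equation*}
It remains to choose $a$ so that $Ca^{-1/2} \leq 1/4$.
\end{proof}

From now on $a$ is fixed. Observe that $x_y \in B_{3/4}(p)$ and $B_{s_y}(x_y) \subset B_1(p)$. We next show that nearby contact points have nearby vertices.

\begin{lemma} \label{lem:vertices}
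If $y, y' \in B_{1/4}(p)$ and $x_{y'} \in B_{s_y/2}(x_y)$, then $d(y,y') \leq Cs_y$.
\end{lemma}

\begin{proof}
Write $s = s_y$, $x' = x_{y'}$, and $h = d_y^2 - d_{y'}^2$. The function $ah$ differs from $W_y - W_{y'}$ by a constant. Since $W_y, W_{y'} \geq 0$ and $W_{y'}(x') = 0$, we get from \eqref{eq:G} that
\begin{equation*}
a (h - h(x')) = W_y - W_{y'} - W_y(x') \leq W_y \leq G_y \quad\text{in } B_s(x_y).
\end{equation*}
By \eqref{eq:Hessian} and \eqref{eq:Lipschitz}, we have $D^2 h \geq -2g$ and $|\nabla h(x')| \geq 2d(y,y')$. Lemma \ref{lem:cap}, applied in $B_{s/2}(x') \subset B_s(x_y)$, and \eqref{eq:contact} now give
\begin{equation*}
c s^{n+1} \big( d(y,y') - s/2 \big) \leq \int_{B_s(x_y)} G_y \dV \leq Cs^{n+2}. \qedhere
\end{equation*}
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:key}]
Apply Vitali's lemma to the balls $B_{s_y/10}(x_y)$, $y \in B_{1/4}(p)$. We obtain vertices $y_i$, with contact points $x_i$ and radii $s_i$, such that the balls $B_{s_i/10}(x_i)$ are disjoint and every $x_y$ lies in some $B_{s_i/2}(x_i)$. By Lemma \ref{lem:vertices}, the balls $B_{Cs_i}(y_i)$ cover $B_{1/4}(p)$. Hence the set $E = \bigcup_i B_{s_i/10}(x_i) \subset B_1(p)$ satisfies
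\begin{equation*}
c \leq |B_{1/4}(p)| \leq C \sum_i s_i^n \leq C|E|.
\end{equation*}
On the other hand, \eqref{eq:U} and \eqref{eq:contact} give $\int_E U \dV \leq C \sum_i s_i^n \leq C|E|$. If $N$ is large, then $u \leq N$ on at least half of $E$ by Chebyshev's inequality. This proves (i).

For large $N$, \eqref{eq:U} also gives $(u - N)_+ \leq CG_p$. So (ii) follows from \eqref{eq:contact}, with $x_* = x_p$.
\end{proof}

\section{\texorpdfstring{$L^\varepsilon$}{L-epsilon}-estimate} \label{sec:Leps}

We iterate Lemma \ref{lem:key} (i) by the growing ink-spots argument of \cite{KS80}, in the form based on Vitali's lemma (see \cite{IS16}).

\begin{theorem}[Weak Harnack inequality] \label{thm:weak}
There is a universal $\varepsilon \in (0,1]$ with the following property. Let $B_r(p)$ be admissible, and let $u \in C^2(B_{5r}(p)) \cap L^\infty(M)$ be nonnegative on $M$. If $\cM^- u \leq C_0$ in $B_{5r}(p)$, then for all $t > 0$,
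\begin{equation*}
|\{u > t\} \cap B_r(p)| \leq Cr^n \Big( \frac{m}{t} \Big)^\varepsilon, \quad\text{where } m = \inf_{B_r(p)} u + C_0 r^\sigma.
\end{equation*}
\end{theorem}

\begin{proof}
Let $r = 1$ and $F_t = \{u > t\} \cap B_1(p)$. Fix $t > m$. The compact set $Z = \{u \leq t\} \cap \overline{B}_1(p)$ meets $B_1(p)$, so $\rho = \rho(y) = \frac12 d(y,Z)$ lies in $(0,1)$ for each $y \in F_t$. Move from $y$ towards $p$ along a minimizing geodesic by the distance $\min\{\rho, d(y,p)\}$, and call the resulting point $y'$. Then $d(y',p) + \rho \leq 1$, so $B_\rho(y')$ is admissible. Moreover,
\begin{equation*}
B_\rho(y') \subset B_{2\rho}(y) \cap B_1(p) \subset F_t \quad\text{and}\quad \overline{B}_{3\rho}(y') \cap Z \neq \emptyset.
\end{equation*}
Lemma \ref{lem:key} (i), applied in $B_\rho(y')$, gives $|B_{2\rho}(y) \cap (F_t \setminus F_{Nt})| \geq c\rho^n$. By Vitali's lemma, there are disjoint balls $B_{2\rho_i}(y_i)$ of this kind whose fivefold enlargements cover $F_t$. Hence
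\begin{equation*}
|F_t| \leq C \sum_i \rho_i^n \leq C |F_t \setminus F_{Nt}|.
\end{equation*}
It follows that $|F_{Nt}| \leq N^{-\varepsilon} |F_t|$ for all $t > m$, with a universal $\varepsilon \in (0,1]$. By iteration, $|F_t| \leq \omega_n N^{-j\varepsilon}$ whenever $j \geq 0$ is an integer and $t > N^j m$. This proves the estimate for $t > m$, and it is trivial for $t \leq m$.
\end{proof}

\section{Harnack inequality} \label{sec:Harnack}

We first work in an admissible ball. The argument follows \cite{CS09}, except that the tail bound is already provided by Lemma \ref{lem:key} (ii).

\begin{theorem} \label{thm:local}
Let $B_r(p)$ be admissible. If $u \in C^2(B_{5r}(p)) \cap L^\infty(M)$ is nonnegative on $M$ and satisfies \eqref{eq:main} in $B_{5r}(p)$, then
\begin{equation*}
\sup_{B_{r/2}(p)} u \leq C \Big( \inf_{B_r(p)} u + C_0 r^\sigma \Big).
\end{equation*}
\end{theorem}

\begin{proof}
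We may assume that $r = 1$ and $\inf_{B_1(p)} u + C_0 < 1$. Let $\gamma = n/\varepsilon \geq n$, and let $x_0$ maximize $(1 - d_p)^\gamma u$ over $\overline{B}_1(p)$. Put $\rho = 1 - d_p(x_0)$ and $H = u(x_0)$. Since $u \leq 2^\gamma \rho^\gamma H$ in $B_{1/2}(p)$, it suffices to bound $\rho^\gamma H$. We may thus assume that $\rho > 0$ and $H \geq N$.

Let $\theta \in (0,1)$ be a constant to be chosen; the constants $c$ and $C$ do not depend on it until then. Set $s = \theta\rho/6$ and $b = (1-\theta)^{-\gamma} H$. By the choice of $x_0$, we have $u \leq b$ in $B_{6s}(x_0)$. Consider
\begin{equation*}
w = (b - u)_+ = b - u + (u - b)_+,
\end{equation*}
where the last term vanishes in $B_{6s}(x_0)$ and is at most $(u - N)_+$ everywhere.

Let $x_* \in B_1(p)$ be the point given by Lemma \ref{lem:key} (ii) with $t = 1$. If $x \in B_{5s}(x_0)$ and $z \notin B_{6s}(x_0)$, then $d(x,x_*) < 2 \leq 2d_x(z)/s$. Hence $d_{x_*}(z) \leq 3d_x(z)/s$ and $B_{d_{x_*}(z)}(x_*) \subset B_{5d_x(z)/s}(x)$. The Bishop--Gromov theorem gives $k_x(z) \leq (5/s)^{n+\sigma} k_{x_*}(z)$. Therefore, for $x \in B_{5s}(x_0)$,
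\begin{equation*}
\cM^- w(x) \leq -\cM^+ u(x) + \Lambda \int_{M \setminus B_{6s}(x_0)} (u - N)_+ \, k_x \dV \leq Cs^{-n-\sigma}.
\end{equation*}

Since $u + w \geq H$, at every point one of $u$ and $w$ exceeds $H/3$. We apply Theorem \ref{thm:weak} to $u$ in $B_1(p)$ and to $w$ in $B_s(x_0)$, where $w(x_0) = b - H$. This yields
\begin{equation*}
cs^n \leq |B_s(x_0)| \leq CH^{-\varepsilon} + Cs^n \Big( \frac{b - H + s^{-n}}{H} \Big)^\varepsilon.
\end{equation*}
Dividing by $s^n = s^{\gamma\varepsilon}$ and using $s^{-n} \leq s^{-\gamma}$, we find
\begin{equation*}
1 \leq C (s^\gamma H)^{-\varepsilon} + C \big( (1-\theta)^{-\gamma} - 1 \big)^\varepsilon.
\end{equation*}
Choose a universal $\theta$ for which the last term is at most $1/2$. Then $s^\gamma H \leq C$, and so $\rho^\gamma H \leq C$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:Harnack}]
Let $r = R/2560$ and $v = u + C_0 R^\sigma$. By Lemma \ref{lem:admissible} and Theorem \ref{thm:local}, we have $v(p') \leq Cv(p)$ whenever $p, p' \in B_R(z_0)$ and $d(p,p') < r/2$. Any two points of $B_R(z_0)$ are joined through $z_0$ by a path in $B_R(z_0)$ of length less than $2R$. Applying the inequality a bounded number of times along this path gives $\sup_{B_R(z_0)} v \leq C \inf_{B_R(z_0)} v$.
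\end{proof}

\section{H\"older estimates} \label{sec:Holder}

It remains to deduce the decay of the oscillation from Theorem \ref{thm:weak}. After changing $u$ on a null set, we may assume that $|u| \leq \|u\|_{L^\infty(M)}$ everywhere.

\begin{lemma} \label{lem:oscillation}
There is a universal $\alpha \in (0,1)$ with the following property. If $B_r(p)$ is admissible and $u \in C^2(B_{5r}(p)) \cap L^\infty(M)$ satisfies \eqref{eq:main} in $B_{5r}(p)$, then
\begin{equation*}
\osc_{B_s(p)} u \leq C \Big( \frac{s}{r} \Big)^\alpha \big( \|u\|_{L^\infty(M)} + C_0 r^\sigma \big) \quad\text{for all } s > 0.
\end{equation*}
\end{lemma}

\begin{proof}
Let $r = 1$ and $\omega(s) = \osc_{B_s(p)} u$, and fix $s \in (0,1]$. Replacing $u$ by $-u$ if necessary and adding a constant, neither of which changes $\omega$ or \eqref{eq:main}, we may assume for the moment that $\inf_{B_{6s}(p)} u = 0$ and that $u \geq \omega(6s)/2$ on at least half of $B_s(p)$.

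If $x \in B_{5s}(p)$ and $z \notin B_{6s}(p)$, then $d_x(z) > s$ and $d_p(z) < 6d_x(z)$. Hence
\begin{equation*}
(-u(z))_+ \leq \omega(6d_x(z)) - \omega(6s) \leq \omega(6d_x(z)) - \omega(s).
\end{equation*}
By \eqref{eq:radial}, the function $u_+ = u + (-u)_+$ therefore satisfies $\cM^- u_+ \leq C_0 + \kappa s^{-\sigma} T$ in $B_{5s}(p)$, where
\begin{equation*}
\kappa = 2n\Lambda \quad\text{and}\quad T = \int_1^\infty \big( \omega(6s\tau) - \omega(s) \big) \tau^{-1-\sigma_0} \dd\tau.
\end{equation*}
Theorem \ref{thm:weak}, applied to $u_+$ in $B_s(p)$ at the level $t = \omega(6s)/4$, gives a universal $\eta \in (0,1)$ such that
\begin{equation*}
\eta \, \omega(6s) \leq \inf_{B_s(p)} u + C_0 s^\sigma + \kappa T.
\end{equation*}
(If $\omega(6s) = 0$, this is trivial.) Since $\inf_{B_s(p)} u \leq \omega(6s) - \omega(s)$, we arrive at
\begin{equation} \label{eq:recursion}
\Big( 1 + \frac{\kappa}{\sigma_0} \Big) \omega(s) \leq (1-\eta) \, \omega(6s) + \kappa \int_1^\infty \omega(6s\tau) \, \tau^{-1-\sigma_0} \dd\tau + C_0 s^\sigma \quad\text{for } 0 < s \leq 1.
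\end{equation}

We now return to the original $u$. Choose a universal $\alpha$ with $0 < \alpha < \min\{1, \sigma_0\}$ so small that
\begin{equation*}
\theta := 6^\alpha \, \frac{1 - \eta + \kappa/(\sigma_0 - \alpha)}{1 + \kappa/\sigma_0} < 1.
\end{equation*}
The quantity $A = \sup_{s > 0} s^{-\alpha} \omega(s)$ is finite, because $u$ is bounded and is Lipschitz near $p$. By \eqref{eq:recursion}, we have $s^{-\alpha} \omega(s) \leq \theta A + C_0$ for $s \leq 1$, while $s^{-\alpha} \omega(s) \leq 2\|u\|_{L^\infty(M)}$ for $s > 1$. Thus $(1-\theta) A \leq C_0 + 2\|u\|_{L^\infty(M)}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:Holder}]
Let $p, p' \in \overline{B}_R(z_0)$. By Lemma \ref{lem:admissible}, we may apply Lemma \ref{lem:oscillation} at $p$ with $r = R/2560$. Letting $s$ decrease to $d(p,p')$, we obtain
\begin{equation*}
|u(p) - u(p')| \leq C \Big( \frac{d(p,p')}{R} \Big)^\alpha \big( \|u\|_{L^\infty(M)} + C_0 R^\sigma \big). \qedhere
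\end{equation*}
\end{proof}

\begin{thebibliography}{99}

\bibitem{Cab97}
X.~Cabr\'e.
\newblock Nondivergent elliptic equations on manifolds with nonnegative curvature.
\newblock {\em Comm. Pure Appl. Math.}, 50(7):623--665, 1997.

\bibitem{CS09}
L.~Caffarelli and L.~Silvestre.
\newblock Regularity theory for fully nonlinear integro-differential equations.
\newblock {\em Comm. Pure Appl. Math.}, 62(5):597--638, 2009.

\bibitem{FR24}
X.~Fern\'andez-Real and X.~Ros-Oton.
\newblock {\em Integro-differential elliptic equations}.
\newblock Birkh\"auser, Cham, 2024. arXiv:2411.12455.

\bibitem{Hei01}
J.~Heinonen.
\newblock {\em Lectures on analysis on metric spaces}.
\newblock Springer, New York, 2001.

\bibitem{IS16}
C.~Imbert and L.~Silvestre.
\newblock Estimates on elliptic equations that hold only where the gradient is large.
\newblock {\em J. Eur. Math. Soc.}, 18(6):1321--1338, 2016.

\bibitem{Joh68}
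F.~John.
\newblock On quasi-isometric mappings, I.
\newblock {\em Comm. Pure Appl. Math.}, 21:77--110, 1968.

\bibitem{KKL21}
J.~Kim, M.~Kim, and K.-A. Lee.
\newblock Harnack inequality for nonlocal operators on manifolds with nonnegative curvature.
\newblock arXiv:2101.06903, 2021.

\bibitem{KKL21b}
J.~Kim, M.~Kim, and K.-A. Lee.
\newblock Harnack inequality for fractional Laplacian-type operators on hyperbolic spaces.
\newblock arXiv:2108.08746, 2021.

\bibitem{KSS26}
M.~Kim, L.~Schleef, and R.~W. Schwab.
\newblock Partial H\"older regularity for fully nonlinear nonlocal parabolic equations with integrable kernels.
\newblock arXiv:2601.15096, 2026.

\bibitem{KS80}
N.~V. Krylov and M.~V. Safonov.
\newblock A property of the solutions of parabolic equations with measurable coefficients.
\newblock {\em Izv. Akad. Nauk SSSR Ser. Mat.}, 44(1):161--175, 1980.

\bibitem{LMM26}
A.~Loher, C.~Mooney, C.~Mouhot, L.~Niebel, L.~Silvestre, and Y.~Zhu.
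\newblock An Aleksandrov estimate for kinetic equations with rough coefficients.
\newblock arXiv:2610.13921, 2026.

\bibitem{Moo19}
C.~Mooney.
\newblock A proof of the Krylov--Safonov theorem without localization.
\newblock {\em Comm. Partial Differential Equations}, 44(8):681--690, 2019.

\bibitem{Mos61}
J.~Moser.
\newblock On Harnack's theorem for elliptic differential equations.
\newblock {\em Comm. Pure Appl. Math.}, 14:577--591, 1961.

\bibitem{Pet16}
P.~Petersen.
\newblock {\em Riemannian geometry}.
\newblock Springer, Cham, third edition, 2016.

\bibitem{Sav07}
O.~Savin.
\newblock Small perturbation solutions for elliptic equations.
\newblock {\em Comm. Partial Differential Equations}, 32:557--578, 2007.

\bibitem{SS16}
R.~W. Schwab and L.~Silvestre.
\newblock Regularity for parabolic integro-differential equations with very irregular kernels.
\newblock {\em Anal. PDE}, 9(3):727--772, 2016.

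\bibitem{Sil06}
L.~Silvestre.
\newblock H\"older estimates for solutions of integro-differential equations like the fractional Laplace.
\newblock {\em Indiana Univ. Math. J.}, 55(3):1155--1174, 2006.

\bibitem{Tru80}
N.~S. Trudinger.
\newblock Local estimates for subsolutions and supersolutions of general second order elliptic quasilinear equations.
\newblock {\em Invent. Math.}, 61(1):67--79, 1980.

\end{thebibliography}
\end{document}
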